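\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\U}{U_\infty}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\stardot}{\mathbin{{*}{\cdot}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bounded 2D Euler solutions at infinity]
{A short proof of the characterization at infinity of bounded solutions to the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

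\begin{abstract}
Kelliher described the behavior at infinity of every planar Euler flow with bounded velocity and vorticity in terms of one function of time. We give a short, direct proof of his theorem. The Serfati identity and the formula for the pressure gradient are obtained from a single linear identity for a Riesz transform, applied to $u\otimes u^\perp$ and to $u\otimes u$. The proof uses no approximate solutions, no compactness, and no uniqueness theorem. We then deduce existence and uniqueness from it.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{S:Intro}

\noindent The velocity $u$ and pressure $p$ of an ideal fluid filling the plane obey the Euler equations,
\begin{align}\label{e:Euler}
    \partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0.
\end{align}
If the vorticity $\omega=\curl u=\partial_1u^2-\partial_2u^1$ decays, one usually recovers the velocity as $K*\omega$, where $K$ is the Biot-Savart kernel. We assume only that $u$ and $\omega$ are bounded. The convolution may then diverge, and the initial velocity $u^0$ does not determine the solution. For example, $u=U(t)$, $p=-U'(t)\cdot x$ is a solution starting from rest whenever $U(0)=0$.

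Kelliher proved in \cite{K} that this example accounts for all of the freedom. To each bounded solution there corresponds a continuous function $\U$ of time, vanishing at $t=0$, such that
\begin{align}\label{e:Summary}
\begin{split}
    u(t)-u^0&=\U(t)+\lim_{R\to\infty}(a_RK)*(\omega(t)-\omega^0),\\
    \nabla p&=-\U'+O(1),\qquad p=-\U'\cdot x+O(\log|x|).
\end{split}
\end{align}
Here $\omega^0=\curl u^0$, and $a_R$ is a cutoff at scale $R$. The full statement, Theorem~\ref{T:Char} below, includes explicit formulas for $u$, $p$, and $\nabla p$.

The proof in \cite{K} treats velocity and pressure by different methods. The limit in \eqref{e:Summary} is first found along a subsequence, by compactness, and the subsequence is removed by passing to the Serfati identity and back. The pressure is reached indirectly. The uniqueness theorem of \cite{AKLL} identifies $u$ with a limit of smooth solutions. Their pressures are controlled by an estimate on the modulus of continuity of Riesz transforms, a second compactness argument produces a limit, and a theorem of Kato \cite{Kato} identifies it.

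Our starting point is that the vorticity equation and the pressure equation have the same form:
\begin{align*}
    \partial_t\omega=\dv\dv(u\otimes u^\perp),\qquad -\Delta p=\dv\dv(u\otimes u).
\end{align*}
Both are therefore solved by the operator $\Rz=\Delta^{-1}\dv\dv$, which is defined on all bounded matrix fields. Liouville's theorem, applied at a fixed time to a bounded function, gives
\begin{align}\label{e:Key}
    u(t)-u^0=\U(t)+\nabla^\perp\Rz\int_0^t(u\otimes u^\perp)(s)\,ds.
\end{align}
The theorem can be read off from this. Splitting $K$ into a near and a far part turns \eqref{e:Key} into the Serfati identity. Enlarging the near part gives the first line of \eqref{e:Summary}. The time derivative of \eqref{e:Key} is \eqref{e:Euler}, with $p=-\U'\cdot x-\Rz(u\otimes u)$, and the same splitting of $K$ gives $\nabla p$. Finally, a Lipschitz function in $BMO$ grows at most logarithmically. The deepest result we quote along the way is the Calder\'on-Zygmund inequality.

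\bigskip

Several of the ingredients have a history. Bounded solutions were introduced by Serfati \cite{Serfati}, whose argument was completed by Ambrose, Kelliher, Lopes Filho, and Nussenzveig Lopes \cite{AKLL}. Other approaches are in \cite{Taniuchi,TTY,CK}. The splitting of $K$ is Serfati's idea. So are the optimization over $R$ in Proposition~\ref{P:Bound} and the comparison of flow maps in Section~\ref{S:Existence}, and our existence proof follows the plan of \cite{AKLL}. The definition of $\Rz$ on $L^\infty$ and its $BMO$ bound are standard \cite[Chapter IV]{Stein93}. We include the proofs of all of these.

That the pressure of a nondecaying flow is a Riesz transform, up to an acceleration of the frame, was shown for the Navier-Stokes equations by Kukavica \cite{Kukavica}; see also \cite{KV}. Apart from \cite{K}, the works closest to ours are those of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} and of Cobb \cite{Cobb}, which prove results of this type without assuming bounded vorticity. They too split a kernel or a multiplier and use Liouville's theorem, and Cobb shows that $u(t)-u^0\in BMO^{-1}$ characterizes the unaccelerated frame. Both work with the momentum equation, in which $\nabla p$ is at first only a distribution in space and time. Its harmonic part is isolated by space-time regularization in \cite{FL} and by a low-frequency analysis in \cite{Cobb}. Starting from the time-integrated vorticity equation removes that step, and yields the statements about the velocity together with those about the pressure.

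\bigskip

Section~\ref{S:Results} contains the definitions and the two theorems, and Section~\ref{S:Background} the facts we need about $\Rz$. The characterization is proved in Sections~\ref{S:Velocity} and~\ref{S:Pressure}. Existence and uniqueness follow in Section~\ref{S:Existence}, and Section~\ref{S:Afterword} adds a comment on the uniqueness criteria. Two standard lemmas are proved in Appendix~\ref{A:Lemmas}.

\section{Statement of results}\label{S:Results}

\noindent We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
\begin{align*}
    G(x)=\frac1{2\pi}\log|x|,\qquad K(x)=\nabla^\perp G(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{align*}
Summing over repeated indices, we set $\dv\dv F=\partial_i\partial_jF^{ij}$ and $L\stardot F=L^{ij}*F^{ij}$ for matrix fields $F$ and $L$. A \emph{cutoff} is a radial function $a\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and $a_R=a(\cdot/R)$. The definition of the Riesz transform $\Rz=\Delta^{-1}\dv\dv$ on bounded fields is recalled in \eqref{e:RDef}.

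\begin{definition}
The space $S$ consists of the divergence-free vector fields $v$ on $\R^2$ for which $\norm{v}_S=\norm{v}_{L^\infty}+\norm{\curl v}_{L^\infty}$ is finite.
\end{definition}

\begin{definition}\label{D:Sol}
A \emph{bounded solution} on $[0,T]$ is a field $u\in L^\infty(0,T;S)\cap C([0,T]\times\R^2)$ whose vorticity $\omega$ solves $\partial_t\omega+\dv(\omega u)=0$ in $\mathcal D'((0,T)\times\R^2)$ and is transported by the flow map of $u$. We write $u^0=u(0)$ and $\omega^0=\omega(0)$.
\end{definition}

The next two results are Theorems 2.8 and 2.9 of \cite{K}. Time derivatives are taken in the sense of distributions.

\begin{theorem}[Characterization]\label{T:Char}
For each bounded solution $u$ there is a function $\U\in C([0,T];\R^2)$, with $\U(0)=0$, that has the following properties for every cutoff $a$.

\smallskip\noindent
(i) The Serfati identity holds: for $j=1,2$,
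\begin{align}\label{e:Serfati}
\begin{split}
    u^j(t)-(u^0)^j&=\U^j(t)+(aK^j)*(\omega(t)-\omega^0)\\
    &\qquad-\int_0^t\nabla\nabla^\perp[(1-a)K^j]\stardot(u\otimes u)(s)\,ds.
\end{split}
\end{align}

\noindent
(ii) The renormalized Biot-Savart law holds:
\begin{align}\label{e:BS}
    u(t)-u^0=\U(t)+\lim_{R\to\infty}(a_RK)*(\omega(t)-\omega^0).
\end{align}
The error is $O(1/R)$ in the norm of $S$, uniformly on $[0,T]$.

\smallskip\noindent
(iii) The equations \eqref{e:Euler} hold in $\mathcal D'((0,T)\times\R^2)$ with the pressure
\begin{align}\label{e:p}
    p=-\U'\cdot x+q,\qquad q=-\Rz(u\otimes u).
\end{align}
Moreover, $\nabla p+\U'=\nabla q\in L^\infty([0,T]\times\R^2)$, and $\partial_tu-\U'\in L^\infty(0,T;L^m_{loc})$ for $1\le m<\infty$.

\smallskip\noindent
(iv) The gradient of $q$ is given by
\begin{align}\label{e:gradq}
\begin{split}
    \nabla q(t,x)&=\int_{\R^2}(aK^\perp)(x-y)\,\dv\dv(u\otimes u)(t,y)\,dy\\
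    &\qquad+\int_{\R^2}(u\otimes u)(t,y)\cdot\nabla_y\nabla_y\big[((1-a)K^\perp)(x-y)\big]\,dy,
\end{split}
\end{align}
and $\norm{\nabla q(t)}_{L^\infty}\le C_0(t)\norm{u^0}_S^2$, where $C_0(t)=Ce^{C\norm{\omega^0}_{L^\infty}t}$ and $C$ is absolute.

\smallskip\noindent
(v) We have $q\in L^\infty(0,T;BMO)$ and $|q(t,x)|\le C_0(t)\norm{u^0}_S^2\log(e+|x|)$.
\end{theorem}

\begin{theorem}[Existence and uniqueness]\label{T:Exist}
Let $u^0\in S$ and $T>0$, and prescribe $\U\in C([0,T];\R^2)$ with $\U(0)=0$. Then some bounded solution with initial velocity $u^0$ satisfies (i)--(v) with this $\U$. No other bounded solution with initial velocity $u^0$ meets any one of the following conditions:
\begin{itemize}
    \item[(a)] \eqref{e:Serfati} holds;
    \item[(b)] \eqref{e:BS} holds;
    \item[(c)] \eqref{e:Euler} holds with the pressure \eqref{e:p}, and $q\in L^\infty(0,T;BMO)$;
    \item[(d)] \eqref{e:Euler} holds with the pressure \eqref{e:p}, $\nabla q$ is bounded, and $q=O(\log|x|)$.
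\end{itemize}
\end{theorem}

\begin{remark}
In \cite{K} the convergence in (ii) is stated locally and without a rate. The bound in (iv) is written there as $C\norm{u^0}_S^2$, with $C$ unspecified. Its proof goes through an exponential bound on the velocity (see Remark 5.2 and Proposition 6.3 of \cite{K}), so that constant depends on $T$ and $\norm{\omega^0}_{L^\infty}$. Our $C_0(t)$ displays this dependence. We do not claim a bound uniform for all time.
\end{remark}

\section{Background material}\label{S:Background}

\noindent Fix a function $\eta\ge0$ in $C_c^\infty(B_1(0))$ with integral $1$. Until Section~\ref{S:Existence}, constants $C$ depend at most on $\eta$ and the cutoff.

\subsection{The Riesz transform}
Let $\varphi$ be a test function of integral zero supported in a ball $B=B_r(x_0)$. Then
\begin{align}\label{e:Atom}
    \norm{\nabla\nabla(G*\varphi)}_{L^1(\R^2)}\le Cr\norm{\varphi}_{L^2}.
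\end{align}
On $B_{2r}(x_0)$ this follows from the Cauchy-Schwarz inequality, since $\norm{\nabla\nabla(G*\varphi)}_{L^2}=\norm{\varphi}_{L^2}$. Outside that ball, $\int\varphi=0$ and the mean value theorem give $|\nabla\nabla(G*\varphi)(y)|\le Cr|y-x_0|^{-3}\norm{\varphi}_{L^1}$, which has integral at most $C\norm{\varphi}_{L^1}\le Cr\norm{\varphi}_{L^2}$.

For a bounded matrix field $F$ we may therefore define, as usual,
\begin{align}\label{e:RDef}
    \pair{\Rz F}{\varphi}=\int F^{ij}\,\partial_i\partial_j(G*\varphi)
    \qquad\text{for }\varphi\in C_c^\infty(\R^2)\text{ with }\int\varphi=0.
\end{align}
This determines $\Rz F$ up to a constant, which we fix by requiring $\pair{\Rz F}{\eta}=0$.

For a cutoff $a$, put $L_a=\nabla\nabla[(1-a)K]$. This kernel is smooth, with $L_a=O(|x|^{-3})$ and $\nabla L_a=O(|x|^{-4})$. Since $L_{a_R}=R^{-3}L_a(\cdot/R)$, we have, for all $R>0$,
\begin{align}\label{e:Scaling}
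    \norm{a_RK}_{L^1}\le CR,\qquad\norm{L_{a_R}}_{L^1}\le CR^{-1},\qquad\norm{\nabla L_{a_R}}_{L^1}\le CR^{-2}.
\end{align}

\begin{prop}\label{P:Riesz}
Let $F$ be a bounded matrix field. Then $\norm{\Rz F}_{BMO}\le C\norm{F}_{L^\infty}$, $\Delta\Rz F=\dv\dv F$, and for every cutoff $a$,
\begin{align}\label{e:Split}
    \nabla^\perp\Rz F=(aK)*\dv\dv F+L_a\stardot F.
\end{align}
In particular, $\Rz F$ depends only on $\dv\dv F$. Also, for every bounded vector field $v$,
\begin{align}\label{e:Helmholtz}
    \dv(v\otimes v)=\nabla\Rz(v\otimes v)-\nabla^\perp\Rz(v\otimes v^\perp).
\end{align}
\end{prop}

\begin{proof}
By \eqref{e:Atom} and $L^2$ duality, on a ball of radius $r$ the distribution $\Rz F$ is a constant plus a function of $L^2$ norm at most $Cr\norm{F}_{L^\infty}$. This gives the $BMO$ bound.

Now let $\varphi$ be any test function. Its derivatives have integral zero, so they can be used in \eqref{e:RDef}. Using $\Delta\varphi$ gives $\Delta\Rz F=\dv\dv F$. Using $\nabla^\perp\varphi$ gives
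\begin{align*}
    \pair{\nabla^\perp\Rz F}{\varphi}=-\int F^{ij}\,\partial_i\partial_j(K*\varphi)
    =-\int F^{ij}\big((aK)*\partial_i\partial_j\varphi+L_a^{ij}*\varphi\big).
\end{align*}
The kernels $aK$ and $L_a$ are odd and integrable, so this is \eqref{e:Split}. If $\dv\dv F=0$, then replacing $a$ by $a_R$ and letting $R\to\infty$ shows that $\Rz F$ is constant, and hence zero.

Finally, $(c\cdot\nabla)\nabla-(c^\perp\cdot\nabla)\nabla^\perp=c\,\Delta$ for every $c\in\R^2$. We use this at each point $x$ with $c=v(x)$. The right-hand side of \eqref{e:Helmholtz}, paired with $\varphi$, is then
\begin{align*}
    -\int v^i\big[(v\cdot\nabla)\nabla-(v^\perp\cdot\nabla)\nabla^\perp\big]\partial_i(G*\varphi)
    =-\int v^iv\,\partial_i\varphi=\pair{\dv(v\otimes v)}{\varphi},
\end{align*}
as required.
\end{proof}

\subsection{Bounded solutions}
A field $v\in S$ lies in $W^{1,m}_{loc}$ for all $m<\infty$, by Lemma~\ref{L:Local}. The product rule thus gives $\dv(v\otimes v)=v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)v^\perp$. Since $\dv f^\perp=-\curl f$ for any vector field $f$, we have
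\begin{align}\label{e:divdiv}
    \dv\dv(v\otimes v^\perp)=-\dv(v\curl v),\qquad\dv\dv(v\otimes v)=\partial_iv^j\,\partial_jv^i,
\end{align}
the second identity following from the smooth case by mollification.

Let $u\in L^\infty(0,T;S)\cap C([0,T]\times\R^2)$. By continuity, the bound on $\norm{u(t)}_S$ holds for every $t$, and $t\mapsto\omega(t)$ is weak-$*$ continuous in $L^\infty$. By Lemma~\ref{L:Local}, $u$ is uniformly log-Lipschitz in $x$. It is classical that such a field has unique trajectories, and that its flow maps $X(t,\cdot)$ are measure-preserving homeomorphisms \cite[Chapter 8]{MB}. Transport of the vorticity is therefore the statement that
\begin{align}\label{e:Transport}
    \int\omega(t,x)\varphi(x)\,dx=\int\omega^0(y)\varphi(X(t,y))\,dy
\end{align}
for all $\varphi\in C_c^\infty$, or equivalently all $\varphi\in L^1$. It implies $\norm{\omega(t)}_{L^\infty}=\norm{\omega^0}_{L^\infty}$. Differentiating \eqref{e:Transport} in $t$ gives the vorticity equation, so $u$ is a bounded solution exactly when \eqref{e:Transport} holds.

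\section{Characterization of the velocity}\label{S:Velocity}

\subsection{The Serfati identity and the renormalized Biot-Savart law}
Both come from \eqref{e:Key}, which we now prove.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Char} (i, ii)}]
Let $A(t)=\int_0^t(u\otimes u^\perp)(s)\,ds$. By \eqref{e:divdiv}, the vorticity equation reads $\partial_t\omega=\dv\dv(u\otimes u^\perp)$. Since $\omega$ is weak-$*$ continuous in time,
\begin{align*}
    \omega(t)-\omega^0=\dv\dv A(t)\qquad\text{for every }t\in[0,T].
\end{align*}
By Proposition~\ref{P:Riesz}, the divergence-free field $\nabla^\perp\Rz A(t)$ has curl $\omega(t)-\omega^0$, and by \eqref{e:Split} it is bounded. So $u(t)-u^0-\nabla^\perp\Rz A(t)$ is bounded and has zero divergence and curl. It is harmonic, and hence equal to a constant $\U(t)$. This proves \eqref{e:Key}, which by \eqref{e:Split} can be written
\begin{align}\label{e:KeySplit}
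    u(t)-u^0=\U(t)+(aK)*(\omega(t)-\omega^0)+L_a\stardot A(t).
\end{align}

Both kernels are integrable. The convolutions are thus continuous in $x$, and for fixed $x$ they are continuous in $t$ and vanish at $t=0$. Hence $\U$ is continuous and $\U(0)=0$. Because $u^\perp\cdot\nabla=-u\cdot\nabla^\perp$, the last term of \eqref{e:KeySplit} is the last term of \eqref{e:Serfati}, which proves (i). With $a_R$ in place of $a$, this term is $O(R^{-1})$ and its gradient is $O(R^{-2})$, uniformly on $[0,T]\times\R^2$, by \eqref{e:Scaling}. This proves (ii).
\end{proof}

We write $\U[u]$ when the solution needs to be named. It is the mean value of $u(t)-u^0$ over the plane. Indeed, pairing \eqref{e:Key} with $\eta^R=R^{-2}\eta(\cdot/R)$ and applying \eqref{e:Atom} to $\nabla^\perp\eta^R$ gives
\begin{align}\label{e:Mean}
    \Big|\U[u](t)-\int\eta^R\,(u(t)-u^0)\Big|\le\frac CR\int_0^t\norm{u(s)}_{L^\infty}^2\,ds.
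\end{align}

\subsection{A bound in terms of the initial velocity}
In Theorem~\ref{T:Char}, the next estimate serves only to express the constants in (iv) and (v) through $u^0$.

\begin{prop}\label{P:Bound}
Every bounded solution satisfies $\norm{u(t)-\U(t)}_S^2\le Ce^{C\norm{\omega^0}_{L^\infty}t}\norm{u^0}_S^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:Frame} below, with $V=-\U$, we may assume that $\U=0$. Let $N(t)=\norm{u(t)}_{L^\infty}$. By \eqref{e:KeySplit} and \eqref{e:Scaling}, for all $R>0$,
\begin{align*}
    N(t)\le N(0)+CR\norm{\omega^0}_{L^\infty}+\frac CR\int_0^tN^2.
\end{align*}
Minimizing over $R$ and squaring gives $N(t)^2\le2N(0)^2+C\norm{\omega^0}_{L^\infty}\int_0^tN^2$. The result follows from Gronwall's inequality and $\norm{\omega(t)}_{L^\infty}=\norm{\omega^0}_{L^\infty}$.
\end{proof}

\begin{lemma}\label{L:Frame}
Let $u$ be a bounded solution, let $V\in C([0,T];\R^2)$ with $V(0)=0$, and put $\xi(t)=\int_0^tV$. Then $\tilde u(t,x)=u(t,x-\xi(t))+V(t)$ is a bounded solution with the same initial velocity, and $\U[\tilde u]=\U[u]+V$.
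\end{lemma}

\begin{proof}
The field $\tilde u$ has vorticity $\omega(t,x-\xi(t))$ and flow map $X+\xi$, so it inherits \eqref{e:Transport}. The last claim follows from \eqref{e:Mean}, since $\norm{\eta^R(\cdot+\xi(t))-\eta^R}_{L^1}\to0$ as $R\to\infty$.
\end{proof}

\section{The pressure}\label{S:Pressure}

\noindent We now apply Proposition~\ref{P:Riesz} to $u\otimes u$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Char} (iii)--(v)}]
Let $q=-\Rz(u\otimes u)$. Then $\nabla q=(\nabla^\perp\Rz(u\otimes u))^\perp$, so \eqref{e:gradq} is \eqref{e:Split} turned through a right angle.

Fix $t$ and let $w=u(t)-\U(t)$. By \eqref{e:divdiv}, $\dv\dv(w\otimes w)=\dv\dv(u\otimes u)(t)$, so $q(t)=-\Rz(w\otimes w)$. Hence $\norm{q(t)}_{BMO}\le C\norm{w}_S^2$. By \eqref{e:Split}, \eqref{e:divdiv}, H\"older's inequality, and Lemma~\ref{L:Local},
\begin{align*}
    |\nabla q(t,x)|\le\norm{aK}_{L^{3/2}}\norm{\nabla w}_{L^6(x-\supp a)}^2+\norm{L_a}_{L^1}\norm{w}_{L^\infty}^2\le C\norm{w}_S^2.
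\end{align*}
With Proposition~\ref{P:Bound}, this proves (iv) and the first part of (v).

If $B\subseteq B'$ are balls whose radii differ by a factor of at most $2$, the means of $q(t)$ over them differ by at most $4\norm{q(t)}_{BMO}$. Each of $B_1(x)$ and $B_1(0)$ is joined to $B_{2+2|x|}(0)$ by a chain of at most $C\log(e+|x|)$ such inclusions. Also, $q(t)$ vanishes somewhere in $B_1(0)$, since $\int q(t)\eta=0$. Therefore
\begin{align*}
    |q(t,x)|\le3\norm{\nabla q(t)}_{L^\infty}+C\norm{q(t)}_{BMO}\log(e+|x|),
\end{align*}
which completes (v).

It remains to prove (iii). For $\varphi\in C_c^\infty(\R^2)$, the function $t\mapsto\pair{q(t)}{\varphi}$ is continuous, by \eqref{e:RDef} and dominated convergence. As $q$ is uniformly Lipschitz in $x$, it is continuous on $[0,T]\times\R^2$, so \eqref{e:p} defines a distribution. Pair \eqref{e:Key} with $\varphi$, apply Fubini's theorem in \eqref{e:RDef}, and use \eqref{e:Helmholtz}:
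\begin{align*}
    \pair{u(t)-u^0-\U(t)}{\varphi}=\int_0^t\pair{\nabla^\perp\Rz(u\otimes u^\perp)}{\varphi}\,ds
    =-\int_0^t\pair{u\cdot\nabla u+\nabla q}{\varphi}\,ds.
\end{align*}
Thus $\partial_tu-\U'=-u\cdot\nabla u-\nabla q$, which is \eqref{e:Euler}. The right-hand side lies in $L^\infty(0,T;L^m_{loc})$ for all $m<\infty$, by Lemma~\ref{L:Local} and (iv).
\end{proof}

\section{Existence and uniqueness}\label{S:Existence}

\noindent Theorem~\ref{T:Char} is now proved, and we use it to obtain Theorem~\ref{T:Exist}. The one further input is the classical existence theorem of Yudovich (\cite{Yudovich}; see \cite[Section 8.2]{MB} for the plane): \emph{if $\omega^0$ is bounded and compactly supported, then for every $T$ there is a bounded solution with initial vorticity $\omega^0$ and $u(t)=K*\omega(t)$}.

In this section constants may depend on $T$ and on bounds for the solutions in $S$. We put $\mu(\delta)=\delta\log(e+1/\delta)$ and $\mu(0)=0$. This function is increasing, and $\mu(\delta)\ge\delta$.

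\begin{proof}[\textbf{Proof of Theorem~\ref{T:Exist}}]
Call the prescribed function $V$. If a bounded solution $u$ meets (a) or (b), comparison with (i) or (ii) gives $\U[u]=V$. If it meets (c) or (d), comparison with (iii) gives $\U[u]'=V'$, and again $\U[u]=V$, since both vanish at $t=0$. So it suffices to show that exactly one bounded solution has $u(0)=u^0$ and $\U[u]=V$.

\smallskip\noindent\emph{Uniqueness.}
Let $u_1,u_2$ be two such solutions, with vorticities $\omega_1,\omega_2$ and flow maps $X_1,X_2$. Put $E(t)=\norm{u_1(t)-u_2(t)}_{L^\infty}$ and $D(t)=\norm{X_1(t)-X_2(t)}_{L^\infty}$. By Lemma~\ref{L:Local},
\begin{align*}
    D(t)\le Z(t):=\int_0^t\big(E+C\mu(D)\big).
\end{align*}
By \eqref{e:Transport}, $((aK)*\omega_k(t))(x)=\int(aK)(x-X_k(t,y))\,\omega^0(y)\,dy$. Subtracting the identities \eqref{e:KeySplit} for $u_1$ and $u_2$ and using Lemma~\ref{L:Kernel}, we get
\begin{align*}
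    E(t)\le C\mu(D(t))+C\int_0^tE\le C\mu(Z(t)).
\end{align*}
Hence $Z'\le C\mu(Z)$ almost everywhere, and $Z(0)=0$. Since $\int_0^1d\delta/\mu(\delta)=\infty$, it follows that $Z=0$, so $u_1=u_2$.

\smallskip\noindent\emph{Existence.}
By Lemma~\ref{L:Frame} we may take $V=0$. Write $u^0=\nabla^\perp\psi$ with $\psi(0)=0$, and let $u_n^0=\nabla^\perp(a_n\psi)$. These fields have compact support, and on any given ball they equal $u^0$ for large $n$. They are bounded in $S$ by the product rule, because $|\psi(x)|\le\norm{u^0}_{L^\infty}|x|$.

Let $u_n=K*\omega_n$ be the Yudovich solution with initial velocity $u_n^0=K*\curl u_n^0$. Its vorticity stays compactly supported, so \eqref{e:BS} shows that $\U[u_n]=0$. By Proposition~\ref{P:Bound}, the $u_n$ are bounded in $L^\infty(0,T;S)$. They are equicontinuous in $x$ by Lemma~\ref{L:Local}. They are equicontinuous in $t$ because \eqref{e:KeySplit} and \eqref{e:Scaling} give
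\begin{align*}
    \norm{u_n(t)-u_n(s)}_{L^\infty}\le CR+C|t-s|/R\qquad\text{for all }R>0.
\end{align*}
So a subsequence converges locally uniformly to some $u\in L^\infty(0,T;S)\cap C([0,T]\times\R^2)$, with $u(0)=u^0$.

The trajectories $X_n(\cdot,y)$ of $u_n$ are uniformly Lipschitz, and any limit of them is a trajectory of $u$. As the latter are unique, $X_n\to X$ pointwise. Since also $|X_n(t,y)-y|\le C$, dominated convergence lets us pass to the limit in \eqref{e:Transport} for $\varphi\in C_c^\infty$. Thus $u$ is a bounded solution. Finally, \eqref{e:Mean} gives $|\int\eta^R(u_n(t)-u_n^0)|\le C/R$. Letting $n\to\infty$ and then $R\to\infty$ shows that $\U[u]=0$.
\end{proof}

\section{Afterword}\label{S:Afterword}

\noindent Section 8.3 of \cite{K} asks whether the Riesz formula can be dropped from criterion (c), as it can for the Navier-Stokes equations \cite{Kato}. It can: that a $BMO$ pressure is enough to fix the frame was shown by Cobb \cite{Cobb}. In the present setting this follows quickly from Theorem~\ref{T:Char}.

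Let $V$ be continuous with $V(0)=0$. Suppose that a bounded solution $u$ satisfies \eqref{e:Euler} with a pressure $-V'\cdot x+\tilde q$, where $\tilde q$ is locally integrable and lies in $L^\infty(0,T;BMO)$. By (iii), $\nabla(\tilde q-q)=V'-\U[u]'$. For $\theta\in C_c^\infty(0,T)$, the function $\int\theta(\tilde q-q)\,dt$ is therefore affine in $x$, with gradient $\pair{V'-\U[u]'}{\theta}$. It also lies in $BMO$, so this gradient is zero. Hence $\U[u]=V$, and $u$ is the solution given by Theorem~\ref{T:Exist}.

\appendix
\section{Two standard lemmas}\label{A:Lemmas}

\noindent As above, $\mu(\delta)=\delta\log(e+1/\delta)$.

\begin{lemma}\label{L:Local}
Let $v\in S$. Then $\norm{\nabla v}_{L^m(B)}\le C_m\norm{v}_S$ for every unit ball $B$ and $1<m<\infty$. Also, $|v(x)-v(x')|\le C\norm{v}_S\,\mu(|x-x'|)$ for all $x,x'$.
\end{lemma}

\begin{proof}
Let $\chi$ be a translate of a fixed cutoff, equal to $1$ on $B$ and supported in the concentric ball of radius $2$. The functions $f=\curl(\chi v)$ and $g=\dv(\chi v)$ are supported in that ball and bounded by $C\norm{v}_S$, and $\chi v=K*f-K^\perp*g$. The first claim follows from the Calder\'on-Zygmund inequality, $\norm{\nabla(K*f)}_{L^m}\le C_m\norm{f}_{L^m}$ \cite[Chapters II, III]{Stein70}.

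In evaluating these convolutions on $B$ we may replace $K$ by $aK$, where $a=1$ on $B_3(0)$. Lemma~\ref{L:Kernel}, with $Y_1(y)=x-y$ and $Y_2(y)=x'-y$, then gives the second claim for $x,x'\in B$. For $|x-x'|\ge1$ it follows from the boundedness of $v$.
\end{proof}

\begin{lemma}\label{L:Kernel}
If $Y_1,Y_2\colon\R^2\to\R^2$ preserve Lebesgue measure and $|Y_1-Y_2|\le\delta$, then
\begin{align*}
    \int\big|(aK)(Y_1(y))-(aK)(Y_2(y))\big|\,dy\le C\mu(\delta).
\end{align*}
\end{lemma}

\begin{proof}
Let $a$ be supported in $B_\rho(0)$. Put $h(z)=\min\{|z|^{-1},\delta|z|^{-2}\}$ for $|z|<\rho$, and $h=0$ elsewhere. We have $|K(z)-K(z')|=|z-z'|/(2\pi|z||z'|)$, and $a$ is Lipschitz. So $|(aK)(z)-(aK)(z')|\le Ch(z)$ whenever $0<|z|\le|z'|$ and $|z-z'|\le\delta$. The integral is therefore at most $C\int(h\circ Y_1+h\circ Y_2)=2C\int h$, and $\int h\le C\mu(\delta)$.
\end{proof}

\end{document}
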